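\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf TRIALITY IN LATTICE QCD AT FINITE TEMPERATURE:\\
SCREENING AT EVERY COUPLING}\\
\vglue 1.0cm
ABSTRACT
\end{center}

The grand canonical and the triality-projected ensembles of $SU(N)$ lattice
QCD with massive staggered quarks are compared without any expansion. For every
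gauge coupling, quark mass and even temporal extent we prove three bounds,
uniformly in the volume. Polyakov loop correlators exceed explicit positive
constants. The block average of the Polyakov loop stays near the positive real
axis, up to a probability exponentially small in the volume of the block. The
triality flux through a closed surface obeys an area law. Consequently the two
ensembles define different infinite systems at every temperature, the projected
one being a mixture of $N$ mutually singular rotated copies of the other.
In neither ensemble does the triality of a static quark produce an
Aharonov--Bohm phase at long distances.

\newpage

Whether hot QCD remembers the centre of its gauge group is an old question
\cite{DM,MO}. Faber, Borisenko and Zinovjev \cite{FBZ} argued that the ensemble
projected onto zero triality (CE) differs from the grand canonical one (GCE)
even in infinite volume, and that the projection removes the complex $Z(3)$
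phases debated in \cite{ZN}. They conjectured that the CE confines at low
temperature, and that at high temperature triality becomes visible to the
Aharonov--Bohm order parameter of Preskill and Krauss \cite{PK}.

Later work changed this picture. Guided by $Z(2)$ models, the same authors
argued that the electric Aharonov--Bohm parameter is trivial, because a rotated
domain costs a volume term and an interface only a surface term \cite{BFZ}.
Fukushima \cite{Fuk} used the lowest order of the hopping expansion and spin
models to argue that the CE reduces to the GCE. Kratochvila and de Forcrand
\cite{KF} concluded that in the CE the centre symmetry is spontaneously broken
at all temperatures, and supported this by simulations. These arguments assume,
or compute in an approximation, that the Polyakov loop has long-range order and
that its phase is locked to the quark boundary condition. Rigorous control of
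such properties has, to our knowledge, been confined to the regions where
expansions converge \cite{OS}.

Here we prove both properties at every coupling, including the transition
region and any points of phase coexistence. We also obtain an inequality between
the Polyakov loop and the chiral condensate, and an area law for the triality
flux at all temperatures. The results are stated in Sections 1 and 2 and proved
in Sections 3 and 4. Section 5 derives their consequences for the scenario of
\cite{FBZ}.

\section{Static quarks in the grand canonical ensemble (GCE). Euclidean
formulation}

The gauge group is $SU(N)$ with $N\ge2$. We put $\omega=e^{2\pi i/N}$ and speak
of triality for all $N$. Space is a three-dimensional torus $\Lambda$ of even
side $N_s$. There are $N_t=2n$ time slices, and $N_s\ge N_t+6$. The Wilson
action and the staggered matrix $M=m+D$ are given by
\begin{gather}
S_G=\beta\sum_p\Big(1-\frac1N\re\tr U_p\Big),\\
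D_{xy}=\frac12\sum_{\mu=1}^4(-1)^{x_1+\dots+x_{\mu-1}}
\big(U_{x,\mu}\delta_{y,x+\hat\mu}-U^\dagger_{y,\mu}\delta_{y,x-\hat\mu}\big).
\end{gather}
The quarks are antiperiodic in the time direction $\mu=4$, and $\beta>0$, $m>0$
are arbitrary. The GCE is the measure
$d\mu=Z^{-1}e^{-S_G}\det(2M)\,dU$, with expectation $\langle\cdot\rangle$.
Constants $C,c>0$ may depend on $N,\beta,m,N_t$ and on any tolerance that has
been fixed. They never depend on $N_s$.

Let $M^I=m+D^I$ be obtained by deleting the rows and columns in a set $I$. Then
\begin{equation}\label{minors}
\|(M^I)^{-1}\|\le\frac1m,\qquad
\sigma^{|I|}\le\frac{\det M^I}{\det M}\le m^{-|I|},\qquad
\sigma=\frac{m}{m^2+2}.
\end{equation}
Indeed, $D^I$ is antihermitian and joins even to odd sites. So the eigenvalues
of $M^I$ equal $m$ or come in pairs $m\pm i\lambda$, and all determinants are
positive. Deleting one more index $i$ multiplies the determinant by
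$[m(m^2-(D^I)^2)^{-1}]_{ii}\le1/m$. By Jensen's inequality this factor is at
least $\sigma$, since a column of $D$ has squared norm $2$. (For $N_t=2$ the
squared norm is at most $5/2$, and $\sigma$ is to be read as $m/(m^2+5/2)$.)

From now on $x,y$ are spatial sites. We write $u_t$ for the spatial links of
slice $t$ and $g_t(x)$ for the temporal links. The Polyakov loop and its average
over a nonempty set $Y\subset\Lambda$ are
\begin{equation}
W_x=\tr\prod_{t=0}^{N_t-1}g_t(x),\qquad W_Y=\frac1{|Y|}\sum_{x\in Y}W_x .
\end{equation}
Static quarks and antiquarks are represented by $W^+=W$ and $W^-=W^*$, and we
set $W^0=1$.

It is usually said that the determinant acts on $W$ as a magnetic field acts
on a spin. For light quarks the induced action is not local, and the correlation
inequalities of ferromagnets are not available. The next two theorems show that
the main consequences of the analogy hold nevertheless.

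\begin{theorem}\label{t1}
For any $k$ distinct sites $x_i$ and any signs $q_i$,
\begin{equation}
\Big\langle\prod_{i=1}^kW^{q_i}_{x_i}\Big\rangle\ge(\sigma/2)^{kN_t}.
\end{equation}
Moreover $\langle W_x\rangle\ge(\Sigma/2)^{N_t}$, where
$\Sigma=N^{-1}\langle\tr(M^{-1})_{(x,0),(x,0)}\rangle$ is the chiral condensate
per colour.
\end{theorem}

Thus $k$ static charges have free energy at most $k\ln(2/\sigma)$ in lattice
units, whatever their positions and the coupling. The bound is asymptotically
sharp: for $N\ge3$ and $\beta\to0$, the leading term of $\langle W_x\rangle$ at
large $m$ is $(2m)^{-N_t}$.

Positive expectation values do not exclude a mixture containing phases in which
$W$ vanishes or is complex. The following bound does.

\begin{theorem}\label{t2}
There is $w>0$ with the following property. For $\delta>0$ let
$\Delta_\delta=\{z:\re z\ge w,\ |\im z|\le\delta\}$. Then there is $c>0$ such
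that, for every nonempty $Y\subset\Lambda$,
\begin{equation}
\mu(W_Y\notin\Delta_\delta)\le3e^{-c|Y|}.
\end{equation}
\end{theorem}

\section{Triality flux and the canonical ensemble (CE). Euclidean formulation}

For real angles $\theta=(\theta_x)$, let $Z(\theta)$ be the partition function
with $g_0(x)$ replaced by $e^{i\theta_x}g_0(x)$ in $M$ only. A constant $\theta$
is an imaginary chemical potential. The centre transformation
$g_0\to\omega^kg_0$ preserves $S_G$, so $Z(\theta+2\pi/N)=Z(\theta)$ \cite{RW}.

The CE of \cite{DM,FBZ} averages the determinant over the constants
$\theta=2\pi k/N$. If $\mu_k$ is the image of $\mu$ under $g_0\to\omega^kg_0$,
the same change of variables gives
\begin{equation}\label{mix}
\mu_{\rm CE}=\frac1N\sum_{k=0}^{N-1}\mu_k .
\end{equation}
Hence the ensembles agree on centre-invariant observables, as stressed in
\cite{KF}. The identity does not say whether the $\mu_k$ remain distinct in
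infinite volume.

Let $V\subset\Lambda$, and let $\partial V$ be the set of links joining $V$ to
its complement. Let $S_G^{V,k}$ be the action with $g_0(x)$ replaced by
$\omega^{-k}g_0(x)$ for $x\in V$. This twists one temporal plaquette for each
link of $\partial V$. The flux observable of \cite{PK,BFZ} is
$F_k(V)=\exp(S_G-S_G^{V,k})$. It is centre invariant and satisfies
\begin{equation}\label{flux}
|\ln F_k(V)|\le2\beta|\partial V|,\qquad
\langle F_k(V)\rangle=\frac{Z(\theta)}{Z}\quad\text{for }
\theta=\frac{2\pi k}{N}\,1_V .
\end{equation}
Without quarks $\langle F_k(V)\rangle=1$. For open surfaces an area law is known
semiclassically in the hot pure gauge theory \cite{KKS}. With quarks it holds
for closed surfaces, and at every temperature.

\begin{theorem}\label{t3}
{\rm(a)} There is $c>0$ such that, for all $V$ and all $k\not\equiv0\pmod N$,
\begin{equation}
e^{-2\beta|\partial V|}\le\langle F_k(V)\rangle\le e^{-c|\partial V|}.
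\end{equation}
{\rm(b)} For every $\delta>0$ there is $c>0$ such that
$Z(\theta)\le e^{-c|\Lambda|}Z$ for all constant $\theta$ with
$|1-e^{iN\theta}|\ge\delta$.
\end{theorem}

\section{String breaking in the transfer matrix formulation}

We need an explicit form of the transfer matrix \cite{TM}. It follows from the
standard reduction of the staggered determinant \cite{Gibbs}.

Put $\varepsilon(x)=(-1)^{x_1+x_2+x_3}$. Let $D_s(u)$ be the spatial part of
$D$ in one slice. The matrix $h(u)=2\varepsilon(m+D_s(u))$ is hermitian. In terms
of the antiperiodic shift $(S\chi)_t=g_t\chi_{t+1}$ we have
$2\varepsilon M=h+S-S^{-1}$. Define
\begin{equation}
b=\begin{pmatrix}0&1\\1&h\end{pmatrix},\qquad
\cM=1-bS=\begin{pmatrix}1&0\\-S&1\end{pmatrix}
\begin{pmatrix}1&0\\0&-2\varepsilon MS\end{pmatrix}
\begin{pmatrix}1&-S\\0&1\end{pmatrix}.
\end{equation}
Then $\|\cM^{-1}\|\le C$. Since $N_t$ is even,
$\det(-\varepsilon)=\det S=1$, and so
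\begin{equation}\label{red}
\det(2M)=\det\cM=\det\Big(1+\prod_tb(u_t)g_t\Big)
=\Tr_{\mathcal F}\prod_t\Gamma(b(u_t)g_t).
\end{equation}
Here $\mathcal F$ is the fermionic Fock space with $2N$ modes $a_{1c},a_{2c}$
per site, and $\Gamma(b)$ acts as $b$ on every particle.

Suppose that monomials in $a,a^\dagger$ of total degree $d$ are inserted between
the factors of the last trace. Then
\begin{equation}\label{wick}
|\text{trace with insertions}|\le C^d\det(2M).
\end{equation}
To see this, put each monomial in antinormal order, which gives at most $2^d$
terms. In the coherent-state integral each term is zero or equals $\pm\det\cM$
times a minor of $\cM^{-1}$ of order at most $d/2$. A minor of order $j$ is at
most $\|\cM^{-1}\|^j$. By (\ref{minors}), the same bound holds when the quarks
are restricted to any subset of $\Lambda$.

The Hilbert space consists of square integrable $\mathcal F$-valued functions of
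the spatial links. Let $S_s(u)$ be the action of the plaquettes in one slice, and
let $J$ be the unitary exchanging $a_1$ and $a_2$ at every site. Set
\begin{equation}\label{T}
\Phi=e^{-S_s}\Gamma(b)=\exp\big(-S_s+a_2^\dagger ha_1\big)J,\qquad
T=K^{1/2}\Phi K^{1/2}.
\end{equation}
Here $K=\prod_lK_l$, and $K_l$ acts on the link $l$ with kernel
$\exp[-\beta(1-N^{-1}\re\tr uu'^\dagger)]$. All character coefficients of this
kernel are strictly positive, so $K_l$ is a positive injective trace class
contraction. The operator $T$ is self-adjoint, though not positive. The local
terms in the exponent of (\ref{T}) commute with one another, and with $a_1$ and
$a_2^\dagger$. In particular
\begin{equation}\label{shift}
a_1T=Ta_2,\qquad a_2^\dagger T=Ta_1^\dagger .
\end{equation}

To describe sources, we add static fermion modes at each site of a set $X$. They
are a quark $\xi_c$, an antiquark $\zeta_c$ and one colour singlet. The operator
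$T$ acts trivially on them. The singlet serves only to supply an odd hermitian
unitary $\gamma$, and we divide traces by $2^{|X|}$ to cancel its multiplicity.
Let $p^0,p^+,p^-$ project on the states in which the numbers of $(\xi,\zeta)$
particles at the site are $(0,0),(1,0),(0,1)$.

Let $\cG(g)$ be the gauge transformations and $P=\int dg\,\cG(g)$ the Gauss law
projector. The kernel of $\Phi K\cG(g_t)$ is the plaquette weight of one time
step times $\Gamma(b(u_t)g_t)$, together with the rotation of the static modes.
Taking the trace of the product and using (\ref{red}) gives
\begin{equation}\label{trace}
Z\Big\langle\prod_{x\in X}W_x^{q_x}\Big\rangle
=\Tr PT^{N_t}\prod_{x\in X}p_x^{q_x},\qquad
Z(\theta)=\Tr\,\cU PT^{N_t}\prod_{x\in X}p_x^0 .
\end{equation}
Here $\cU=\exp(i\sum_x\theta_x\hat n_x)$, and
$\hat n_x=a_1^\dagger a_1+a_2^\dagger a_2-N$ is the quark number at $x$. The
constant $-N$ accounts for the phase of $\det S$ when $\theta\ne0$.

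\begin{proof}[Proof of Theorem \ref{t1}]
Let $X=\{x_1,\dots,x_k\}$. Add a variable $\lambda_i$ to the diagonal entry of
$M$ at site $x_i$, time $0$ and colour $c_i$. Extract the coefficient of
$\prod\lambda_i$ in $Z$ and sum over the colours. By (\ref{minors}) the result
is at least $(N\sigma)^kZ$. By (\ref{T}) it equals
\[
\pm2^k\Tr PT^{N_t-1}\Big[\prod_{x\in X}(p^0a_2^\dagger a_1)_x\Big]T .
\]
At the site $x_i$ put $B_i=\sum_c\xi_c^\dagger a_{2c}p^0$ if $q_i=+$, and
$B_i=\sum_c\zeta_c^\dagger a_{1c}^\dagger p^0$ if $q_i=-$. These operators are
even and gauge invariant, and $\|B_i\|^2\le N$. By (\ref{shift}),
$B_i^\dagger TB_i=\pm p^0a_2^\dagger a_1T$ in both cases.

The product $B=\prod B_i$ maps the sector without sources into the sector with
sources $q_i$. Apply H\"older's inequality for Schatten norms, with exponents
$N_t/(N_t-1)$ and $N_t$. Since $|T|^{N_t}=T^{N_t}$, we obtain
\[
(N\sigma)^kZ\le2^k\big|\Tr PT^{N_t-1}B^\dagger TB\big|
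\le(2N)^kZ^{1-1/N_t}
\Big(Z\Big\langle\prod_iW_{x_i}^{q_i}\Big\rangle\Big)^{1/N_t}.
\]
This is the first claim. For $k=1$ the extracted coefficient is exactly
$N\Sigma Z$, which gives the second.
\end{proof}

\section{Local screening of triality in the transfer matrix formulation}

We regard $\Omega_X=Z^{-1/2}PT^n$ as a vector in the space of Hilbert--Schmidt
operators, with scalar product $(\cdot,\cdot)$ and norm $\|\cdot\|_2$. We shall
show that a static quark can be added to this vector by a local operation, up to
a small error. Then $W$ and $W^*$ act as nonnegative operators, so $\im W$ acts
as an antihermitian one.

Three ideas are borrowed. One is the exchange of left and right multiplication
on a thermal state \cite{HHW}. Another is the local modification of injective
tensor networks \cite{PEPS}. The third is the observation of Vafa and Witten
\cite{VW} that an imaginary perturbation cannot lower the free energy. The effect
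of single charged operators on mixed states is also studied under the name of
strong-to-weak symmetry breaking \cite{SW}. Our problem requires a positive
density of such operations, compatible with the Gauss law, with errors that
multiply and without any assumption of clustering.

\medskip\noindent{\it Local maps.}
Let $Q_r(x)$ be the cube of radius $r$ about $x$, and put $Q=Q_{n+1}$. A link
belongs to a cube if both its ends do. Call $X$ \emph{sparse} if the cubes
$Q_{n+2}(x)$, $x\in X$, are disjoint. By greedy colouring, every set can be
partitioned into at most $\nu=(4n+9)^3$ sparse sets. In this section $X$ is
sparse.

Fix $x\in X$. Let $\cA_r$ be the algebra of bounded, even, gauge-invariant
operators on the links and fermion modes of $Q_r(x)$, the static modes included.
A \emph{local map} at $x$ is a finite sum
\[
\cD(\Theta)=\sum_jA_j\Theta A_j',\qquad A_j,A_j'\in\cA_{n+1}.
\]
We identify an operator with left multiplication by it. The adjoint $\cD^*$,
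the norm $\|\cD\|$ and positivity refer to the Hilbert--Schmidt space. Local
maps at different sites of $X$ commute.

Let $\kappa=\prod_{l\in Q}K_l^{1/2}$, which is a Hilbert--Schmidt operator on the
Hilbert space of $Q$. Let $\Phi_Q$ be the operator $\Phi$ of the isolated cube.
Define a seminorm by
\begin{equation}\label{semi}
|\cD|=\sup\|\cD(\tau_1\cdots\tau_n)\|_2,\qquad \tau_t=\kappa E_t\Phi_Q\kappa .
\end{equation}
The supremum is over contractions $E_t$ on the Hilbert space of $Q$ that commute
with $\cA_n$. Clearly $|\cD'\cD|\le\|\cD'\|\,|\cD|$. These objects do not depend
on the volume, and they depend on $x$ only through the parities of its
coordinates. All constants below can therefore be chosen uniformly.

\begin{lemma}\label{l1}
There is $C_0$ such that, for all local maps $\cD_x$,
\[
\Big\|\prod_{x\in X}\cD_x\,\Omega_X\Big\|_2\le\prod_{x\in X}C_0|\cD_x| .
\]
\end{lemma}

\begin{proof}
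Put $\Theta=\prod\cD_x(T^n)$. The square of the left side is
$Z^{-1}\int dg\,\Tr\cG(g)\Theta^\dagger\Theta$. Call the sites and spatial links
outside the cubes $Q(x)$ exterior. Since the terms in the exponent of (\ref{T})
commute,
\[
\Phi=\Big[\prod_{x\in X}\Phi_{\partial,x}\Phi_{Q(x)}\Big]\Phi_{\rm ext}.
\]
Here $\Phi_{\rm ext}$ contains only exterior variables. The factor
$\Phi_{\partial,x}$ is the exponential of the terms coupling $Q(x)$ to the
exterior. It involves no variable of $Q_n(x)$.

Write the trace over the exterior links as an integral over their values in the
$N_t$ slices. The factors $K_l^{1/2}$ on these links combine in pairs into the
positive kernels of $K_l$. For fixed exterior links, expand each
$\Phi_{\partial,x}$ in monomials of the adjacent exterior fermion modes. The
coefficients are uniformly bounded operators on $Q(x)$ that commute with
$\cA_n$. The integrand becomes a sum of at most $C^{|X|}$ terms. Up to a sign,
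each nonzero term is a product of the following factors.
\begin{enumerate}
\item The weight $e^{-S_{\rm ext}}$ of the plaquettes containing no spatial link
of a cube.
\item For each $x$, a trace over $Q(x)$ of
$\cG(g)\,\cD_x(\tau'_1\cdots\tau'_n)^\dagger\,\cD_x(\tau_1\cdots\tau_n)$, times a
bounded constant. By the Schwarz inequality its modulus is at most $C|\cD_x|^2$.
\item A trace of the form (\ref{red}) over the exterior fermions, with
insertions of total degree at most $C|X|$.
\end{enumerate}
By (\ref{wick}) the last factor is at most $C^{|X|}\det(2M^I)$, where $I$ consists
of the indices in the cubes. By (\ref{minors}) and the boundedness of the
plaquette action,
\[
e^{-S_{\rm ext}}\det(2M^I)\le C^{|X|}e^{-S_G}\det(2M)
\]
for \emph{any} values of the spatial links in the cubes. Average over these
values, and integrate over the exterior links and $g$. This reproduces $Z$ in
the temporal gauge, and the lemma follows.
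\end{proof}

From now on $C_0$ is absorbed into the seminorm. Given $\cU$ as in
(\ref{trace}), call a local map an \emph{$\eta$-error} if it is a finite sum
\[
\sum_i\cU^{-1}\cD_i^*\,\cU\,\cD_i'\qquad\text{with}\qquad
\sum_i|\cD_i|\,|\cD_i'|\le\eta .
\]

\begin{lemma}\label{l2}
Suppose that each $\cQ_x$ is the sum of an $\eta$-error and a local map
$\cR_x=p^0\cR_xp^0$ with $\|\cR_x\|\le\rho$. Then
\[
\Big|\Big(\Omega_X,\ \cU\prod_{x\in X}\cQ_x\,\Omega_X\Big)\Big|
\le(\rho+\eta)^{|X|}.
\]
\end{lemma}

\begin{proof}
Expand the product. A term with errors at the sites of $X'\subset X$ has the form
\[
\Big(\prod_{X'}\cD_x\,\Omega',\ \
\cU\prod_{X\setminus X'}\cR_x\prod_{X'}\cD_x'\,\Omega'\Big),\qquad
\Omega'=\prod_{X\setminus X'}p^0_x\,\Omega_X .
\]
In computing norms $\Omega'$ may be replaced by $\Omega_{X'}$. By Lemma \ref{l1}
the term is at most $\rho^{|X\setminus X'|}\prod_{X'}|\cD_x||\cD'_x|$. Summing
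gives the claim.
\end{proof}

\medskip\noindent{\it Moving an operator through the thermal state.}
Let $p$ be one of $p^0,p^\pm$ at $x$. Call a finite family $B_j=B_jp\in\cA_1$
\emph{complete} if its members have no common null vector in the range of $p$.
Put $G=\sum_jB_j^\dagger B_j$.

\begin{lemma}\label{l3}
Let $(B_j)$ be complete and $\eta>0$. There are $s>0$ and $B_j'\in\cA_{n+1}$ such
that, with $A_j=(G+s)^{-1}B_j^\dagger$ and $\cO_j(\Theta)=A_j\Theta B_j'$,
\begin{equation}\label{impl}
\Big|p-\sum_jA_jB_j\Big|+\sum_j|A_jB_j-\cO_j|\le\eta .
\end{equation}
\end{lemma}

\begin{proof}
By completeness, $\sum A_jB_j=G(G+s)^{-1}$ tends strongly to $p$ as $s\to0$.
Since $\kappa$ is Hilbert--Schmidt, $\|(p-\sum A_jB_j)\kappa\|_2\to0$. So we can
fix $s$ such that the first term is at most $\eta/2$. It remains to find, for
any $B\in\cA_1$, an operator $B'\in\cA_{n+1}$ for which the map
$\Theta\mapsto B\Theta-\Theta B'$ has arbitrarily small seminorm.

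Let $A\in\cA_r$. Let $\kappa_r$ be the part of $\kappa$ on the links of $Q_r$, and
let $\Pi$ be a finite-rank spectral projection of $\kappa_r$. Then
$\tilde A=\kappa_r^{-1}\Pi A\kappa_r$ lies in $\cA_r$, and
\[
A\kappa-\kappa\tilde A=(1-\Pi)A\kappa .
\]
As $\kappa_r$ is injective, we may let $\Pi$ increase to $1$. The right side then
tends to zero in Hilbert--Schmidt norm.

For $r\le n$ put $A_1=\Phi_Q^{-1}\tilde A\Phi_Q$. Only the terms of (\ref{T}) that
touch $Q_r$ contribute to this conjugation, so $A_1\in\cA_{r+1}$. For
$\tau=\kappa E\Phi_Q\kappa$ as in (\ref{semi}), $E$ commutes with $\tilde A$, and
therefore
\[
A\tau-\tau\tilde A_1=(A\kappa-\kappa\tilde A)E\Phi_Q\kappa
+\kappa E\Phi_Q(A_1\kappa-\kappa\tilde A_1).
\]
Choose first the projection defining $\tilde A$ and then the one defining
$\tilde A_1$. This makes the right side arbitrarily small in Hilbert--Schmidt
norm, uniformly in $E$. After $n$ such steps, starting from $B$, we reach the
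required $B'\in\cA_{n+1}$.
\end{proof}

\medskip\noindent{\it Screening operators.}
We now construct complete families. This is where the dynamical quarks are
essential.

Let $v_1,v_2$ be the holonomies of the plaquettes based at $x$ in the $(1,2)$ and
$(1,3)$ planes. Under the Haar measure they are independent and uniformly
distributed. Let $v$ run over the $N^2$ matrices $v_1^iv_2^j$, $0\le i,j<N$.
For almost every link configuration these span all $N\times N$ matrices. Indeed,
their Gram determinant is real analytic on $SU(N)^2$, and it is nonzero at
suitable multiples of the clock and shift matrices. Hence, if a colour
contraction of fermion operators through $v$ annihilates a state for every $v$,
then so does each uncontracted product of components.

Let $d^\dagger$ be the product of the $2N$ dynamical creation operators at a
site. Let $\phi$ run over the three colour vectors
\[
a_1,\qquad a_2,\qquad[a_1,d^\dagger].
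\]
Each is odd, transforms like $a_1$, and lowers the quark number by one modulo
$N$. Their components have no common null vector. Indeed, a state annihilated by
$a_1$ and $a_2$ has the site empty, and then $[a_1,d^\dagger]$ does not annihilate
it. The same holds for the adjoints, with the site full.

The following gauge-invariant families, with colour indices contracted, are
therefore complete.
\begin{enumerate}
\item[(i)] Each of the four families
\[
\xi^\dagger v\phi\,p^0,\qquad\phi^\dagger v\xi\,p^+,\qquad
\phi^\dagger v\zeta^\dagger p^0,\qquad\zeta v\phi\,p^- .
\]
They change the static charge by $0\to+$, $+\to0$, $0\to-$ and $-\to0$.
\item[(ii)] For a fixed neighbour $y$ of $x$, the operators
$\phi_x^\dagger\,v\,u_{xy}\,\phi'_y\,p^0$, with $\phi$ and $\phi'$ chosen
independently.
\item[(iii)] The operators
$\gamma^N\epsilon_{c_1\dots c_N}(v^{(1)}a_{s_1})_{c_1}\cdots
(v^{(N)}a_{s_N})_{c_N}\,p^0$ and their adjoints, for all choices of the $v^{(i)}$
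and of $s_i\in\{1,2\}$.
\end{enumerate}
For (iii), a common null vector is annihilated by every product of $N$
annihilators and every product of $N$ creators at $x$. It would have both fewer
and more than $N$ particles there, so it vanishes.

\begin{proof}[Proof of Theorem \ref{t2}]
Take $\cU=1$, and let $(p,p')$ be $(p^\pm,p^0)$ or $(p^0,p^\pm)$. Apply Lemma
\ref{l3} to the family in (i) that leads from $p$ to $p'$. The map
$\cO=\sum\cO_j$ satisfies $\cO=p\cO p'$, and $|p-\cO|$ is as small as we please.
For a fixed local map $\cH=p\cH p\ge0$,
\[
\cH-\cO^*\cH\cO=(p-\cO)^*\cH+(\cH\cO)^*(p-\cO).
\]
Since $|\cH\cO|\le\|\cH\|(|p|+|p-\cO|)$, we obtain the following statement.

\begin{quote}
$(*)$ Up to an arbitrarily small error, a nonnegative local map in the sector
$p$ equals a nonnegative local map in the sector $p'$.
\end{quote}

Consider first the imaginary part. By $(*)$, $p^\pm=\cH_\pm$ up to a
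$\delta/4$-error, where $\cH_\pm=p^0\cH_\pm p^0\ge0$. The map $\cH_+-\cH_-$ is
self-adjoint, so for real $\epsilon$
\[
\Big\|p^0+\frac{\epsilon}{2i}(\cH_+-\cH_-)\Big\|\le1+C\epsilon^2 .
\]
Use (\ref{trace}) and Lemma \ref{l2} with
$\cQ=p^0+\frac{\epsilon}{2i}(p^+-p^-)$. This gives
\begin{equation}\label{imb}
\Big\langle\prod_{x\in X}(1+\epsilon\im W_x)\Big\rangle
\le\big(1+C\epsilon^2+|\epsilon|\delta/4\big)^{|X|}.
\end{equation}

For the real part, first apply $(*)$ to $p^0$. Up to a $\frac12$-error,
$p^0=\cH'_\pm$, where $0\le\lambda\cH'_\pm\le p^\pm$ for some $\lambda>0$. Then
apply $(*)$ to $p^\pm-\lambda\cH'_\pm$. Up to a $3\lambda/4$-error we get
\[
p^\pm=\lambda p^0+\cH''_\pm,\qquad\cH''_\pm=p^0\cH''_\pm p^0\ge0 .
\]
For small $\epsilon>0$ the map
$(1-\epsilon\lambda)p^0-\frac\epsilon2(\cH''_++\cH''_-)$ lies between $0$ and
$1-\epsilon\lambda$. Lemma \ref{l2} with $\cQ=p^0-\frac\epsilon2(p^++p^-)$ yields
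\begin{equation}\label{reb}
\Big\langle\prod_{x\in X}(1-\epsilon\re W_x)\Big\rangle
\le(1-\epsilon\lambda/4)^{|X|}.
\end{equation}

Let $(f,\alpha)$ be $(\pm\im W,\delta/2)$ or $(-\re W,-\lambda/8)$. We have
$|f|\le N$, and $e^z\le(1+z)e^{z^2}$ for real $|z|\le\frac12$. For a sufficiently
small fixed $\epsilon>0$, (\ref{imb}) and (\ref{reb}) therefore give
\[
\Big\langle\exp\Big(\epsilon\sum_{x\in X}(f_x-\alpha)\Big)\Big\rangle\le1
\]
for every sparse $X$. Partition $Y$ into $\nu$ sparse sets, some possibly empty.
By H\"older's inequality the same bound holds for $Y$, with $\epsilon/\nu$ in
place of $\epsilon$. Markov's inequality then gives, for $t>0$,
\[
\mu\Big(\frac1{|Y|}\sum_{x\in Y}f_x>\alpha+t\Big)\le e^{-\epsilon t|Y|/\nu}.
\]
Take $t=\delta/2$ for the imaginary part and $t=\lambda/16$ for the real part.
The theorem follows with $w=\lambda/16$, which does not depend on $\delta$.
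\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
The lower bound in (a) follows from (\ref{flux}). For the upper bound, choose a
sparse set $X$ of sites of $V$ that have a neighbour $y\notin V$, with
$|X|\ge|\partial V|/(6\nu)$, and use family (ii). For (b), choose a sparse $X$
with $|X|\ge|\Lambda|/\nu$ and use family (iii). In both cases
\[
\cU B_j\cU^{-1}=z_jB_j ,
\]
with $z_j=\omega^k$ in (a) and $z_j=e^{\pm iN\theta}$ in (b). Thus $|1-z_j|$ is
bounded away from zero.

Apply Lemma \ref{l3} and put $\cN_j=A_jB_j-\cO_j$. Since $G$ commutes with $\cU$,
we have $\cU^{-1}\cN_j\cU=A_jB_j-z_j\cO_j$. Eliminating $\cO_j$ gives
$p^0=\cN+\cU^{-1}\cN'\cU$, where
\[
\cN=p^0-\sum_jA_jB_j-\sum_j\frac{z_j\cN_j}{1-z_j},\qquad
\cN'=\sum_j\frac{\cN_j}{1-z_j}.
\]
Both maps act within the sector $p^0$. By (\ref{impl}) we may arrange that
$|p^0|(|\cN|+|\cN'|)\le\frac14$. The adjoint of the identity for $p^0$ implies
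\[
p^0=\big[(1-\epsilon)p^0-\epsilon(\cN-\cN^*)\big]
+\epsilon\big[\cN+\cU^{-1}\cN'^*\cU\big].
\]
The second term is an $\epsilon/4$-error. Because $\cN-\cN^*$ is antihermitian,
the first has squared norm at most $(1-\epsilon)^2+4\epsilon^2\|\cN\|^2$. Its norm
is thus at most $1-\epsilon/2$ for a small fixed $\epsilon>0$, uniformly in the
allowed $z_j$. Lemma \ref{l2} with $\cQ=p^0$, together with (\ref{trace}), gives
$Z(\theta)/Z\le(1-\epsilon/4)^{|X|}$.
\end{proof}

\section{Consequences for the phase structure of full QCD}

The following statements hold for all $\beta>0$, $m>0$ and even $N_t$.

\medskip
1. \emph{The two ensembles differ in infinite volume, and the centre symmetry of
the CE is always spontaneously broken.} Choose $\delta$ so small that the sets
$\omega^k\Delta_\delta$ are disjoint. By Theorem \ref{t2}, under $\mu_k$ the
average $W_Y$ lies in $\omega^k\Delta_\delta$ with probability at least
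$1-3e^{-c|Y|}$. This bound passes to every infinite-volume limit. By the
Borel--Cantelli lemma for a growing sequence of cubes, the limits of the $\mu_k$
are mutually singular. By (\ref{mix}) the CE is their equal mixture, whereas the
GCE is one of them. In particular, for all $x\ne y$,
\[
\langle W_x\rangle_{\rm CE}=0,\qquad
\langle W_xW_y^*\rangle_{\rm CE}\ge(\sigma/2)^{2N_t}.
\]
This proves the inequivalence asserted in \cite{FBZ}, in the form anticipated in
\cite{Fuk,KF}. It also excludes a centre-symmetric low temperature phase of the
CE.

\medskip
2. \emph{No boundary condition stabilizes a rotated $Z(N)$ phase.} If a
probability measure satisfies $\mu'\le e^a\mu$, then
\begin{equation}\label{robust}
\mu'(W_Y\notin\Delta_\delta)\le3e^{a-c|Y|}.
\end{equation}
Let $Y$ be a large cube with the quarks restricted to it and with arbitrary
prescribed links around it. Compare it with a torus whose side is larger by
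three or four sites. By (\ref{minors}), its measure is at most
$e^{C|\partial Y|}$ times the marginal of $\mu$ on its links. So (\ref{robust})
applies with $a=C|\partial Y|$.

A rotated phase therefore costs a strictly positive free energy density. It may
still be a local minimum of an effective potential. The projection does not
affect that question. By (\ref{mix}), configurations rotated relative to the
quark boundary condition have exactly the same weight in both ensembles.

\medskip
3. \emph{Triality produces no Aharonov--Bohm phase in either ensemble.} Average
the order parameter of \cite{PK,BFZ} over quark positions in $Y\subset V$ and
antiquark positions in $Y'\subset\Lambda\setminus V$:
\[
A=\frac{\langle F_k(V)\,W_YW_{Y'}^*\rangle}
{\langle F_k(V)\rangle\,\langle W_YW_{Y'}^*\rangle}.
\]
It has the same value in the CE and the GCE. Without quarks, a change of
variables gives $A=\omega^k$. With quarks, (\ref{flux}) shows that the measure
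$\mu'=F_k(V)\mu/\langle F_k(V)\rangle$ satisfies (\ref{robust}) with
$a=4\beta|\partial V|$.

Now let $|\partial V|/\min(|Y|,|Y'|)\to0$. For every $\delta$, both $W_Y$ and
$W_{Y'}$ lie in $\Delta_\delta$ with probability tending to one, under $\mu$ and
under $\mu'$. Hence all limit points of $A$ lie in the interval
$[w^2/N^2,\,N^2/w^2]$, and
\[
\arg A\to0 .
\]
So the high temperature phase with detectable triality, conjectured in
\cite{FBZ}, does not occur. The argument of volume against surface in \cite{BFZ}
is valid at every coupling. We do not claim that $|A|\to1$, since at phase
coexistence the surface may favour one of the phases.

\medskip
4. \emph{The triality of a large region is uniformly distributed.} By
(\ref{flux}) and (\ref{trace}), $\langle F_k(V)\rangle$ is the thermal average of
$\omega^{k\hat n_V}$, where $\hat n_V=\sum_{x\in V}\hat n_x$. Fourier inversion
and Theorem \ref{t3}(a) give, for every $j$,
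\[
\Big|{\rm Prob}(\hat n_V\equiv j\bmod N)-\frac1N\Big|\le e^{-c|\partial V|}.
\]
This holds although the total triality is exactly zero. It concerns a measurement
at one time, whereas the ensembles of \cite{GS} constrain the flux at all times.

\medskip
5. \emph{The $N$ peaks persist at fixed baryon number zero.} This ensemble
integrates the determinant over all constant $\theta$. Since
$|\partial_\theta\ln\det M|\le N|\Lambda|/m$, its total weight is at least
$Z/(C|\Lambda|)$. By Theorem \ref{t3}(b), $\theta$ is therefore exponentially
concentrated at the multiples of $2\pi/N$, as found numerically in \cite{KF}.
Let $c$ be the constant of Theorem \ref{t2}. Within a distance $cm/(2N)$ of such
a multiple, the weight is at most $e^{c|\Lambda|/2}Z\mu_k$ for some $k$. Hence
$W_\Lambda$ lies in $\bigcup_k\omega^k\Delta_\delta$, up to an exponentially small
probability.

\medskip
Additional massive staggered fields are spectators in the proofs, but rooted
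determinants are not covered. The constants $w$ and $c$ are not explicit, and we
have no control of them as $N_t\to\infty$ or in the continuum limit. The results
thus say nothing about confinement at zero temperature. They also leave room for
transitions between phases with positive Polyakov loop, and for the transition in
the magnetic sector proposed in \cite{BFZ}.

\end{document}
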